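# Theories of the extended predicative Mahlo universe equivalent to $\mathsf{KPMI}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahle and Setzer [16] introduced a system $\mathsf{EPM}$ of explicit mathematics in which a Mahlo universe is generated from below and satisfies an induction principle. They expected it to be as strong as $\mathsf{KPMI}$, the theory of a recursively inaccessible universe containing a recursively Mahlo ordinal. In this paper, we prove this equivalence, and we show that it holds even if $\mathsf{EPM}$ is based on intuitionistic logic. The lower bound comes from a constructive truth-as-provability interpretation of classical admissible set theory, which uses no ordinal notations. The same interpretation reduces $\Delta^1_2\text{-}\mathsf{CA}+\mathsf{BI}$ to intuitionistic $\mathsf{T}_0$ without ordinal analysis.

## 1. Introduction

In Feferman's explicit mathematics [10], types are presented by *names*, and names are built by untyped operations. The basic impredicative system $\mathsf{T}_0$ can be strengthened by *universes*, which are types of names closed under the basic generators. A universe $\mathsf{M}$ is *Mahlo* if every operation from $\mathsf{M}$ to $\mathsf{M}$ has a subuniverse in $\mathsf{M}$ that is closed under it. This is hard to read as a rule for generating $\mathsf{M}$, because one needs the whole of $\mathsf{M}$ to know which operations qualify.

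Kahle and Setzer [16] proposed a remedy. Given any operation, total or not, they collect what it generates within $\mathsf{M}$, and they add a name for the result once it no longer depends on $\mathsf{M}$. One can then require $\mathsf{M}$ to be the *least* universe closed under this rule. They expected the resulting system $\mathsf{EPM}$ to be equivalent to $\mathsf{KPMI}$, suggested a lower-bound proof by realisability and a well-ordering argument, and left the analysis for later work. As far as we know, it has not been carried out. Dybjer and Setzer [9] have since modelled a variant of $\mathsf{EPM}$ in type theory with strong inductive-recursive definitions.

Table 1 shows the position of the problem. The bottom row is due to Feferman, Jäger and Pohlers [13, 14], and the middle row to Jäger and Studer [15] and Tupailo [20]. The system $\mathsf{T}_0(\mathsf{M})^+$ is the axiomatic counterpart of $\mathsf{EPM}$ (Definition 3.2).

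**Table 1.** Mahlo principles in explicit mathematics

| Principle | Explicit mathematics | Admissible set theory |
|---|---|---|
| A Mahlo universe has a name | $\mathsf{EPM}$, $\mathsf{T}_0(\mathsf{M})^+$ | ? |
| The class of all names is Mahlo | $\mathsf{T}_0(\mathsf{M})$ | $\mathsf{KPM}$ |
| None | $\mathsf{T}_0$ | $\mathsf{KPi}$ |

This paper fills the gap with $\mathsf{KPMI}$. Since the purpose of $\mathsf{EPM}$ is a constructive justification of Mahloness, we prove the lower bound for its intuitionistic version.

Here the choice of logic matters. The reductions of classical to constructive theories that we know at this level rely on ordinal analysis, as in Jäger's work on $\mathsf{T}_0$ [13] and Setzer's on the Mahlo universe of type theory [19]. Direct methods exist for iterated inductive definitions, by Buchholz [6], and for Kripke–Platek set theory, by Avigad [3]. Sato [18] interpreted $\Sigma^1_2\text{-}\mathsf{AC}+\mathsf{BI}$ directly in *classical* $\mathsf{T}_0$, leaving the intuitionistic case open. Our method gives a direct reduction in that case too.

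The idea comes from Hayashi's model of supervaluational truth with universes [12, Section 7], which extends a construction of Cantini [7]. There, truth is derivability in an infinitary calculus that is built in ranks. A universe closes off the derivability reached so far, and later ranks never revise what has been closed off. We use the same device to obtain classical admissible sets from constructive regular sets. The difficulty is that constructive ranks cannot be compared. We therefore replace the sequence of ranks by the family of all conservative extensions of a derivability relation, and we pass through this family generically. We combine this with forcing by universal hypotheses, due to Coquand and Hofmann [8] and Avigad [3].

Section 2 fixes the base systems. Section 3 defines $\mathsf{EPM}$ and realises a constructive set theory in it. Section 4 gives the truth-as-provability interpretation and the lower bound. Section 5 proves the upper bound.

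## 2. Technical preliminaries

We call two theories *equivalent* if they prove the same $\Pi^0_2$-sentences of arithmetic. All our translations of proofs are primitive recursive.

### 2.1. Explicit mathematics

We use the logic of partial terms, in which application and atomic formulas are strict. We assume the usual axioms for combinators, pairing and natural numbers, with induction on $\mathrm{N}$ for all formulas. Thus $\lambda$-abstraction and the recursion theorem are available. The formula $\Re(a)$ says that $a$ is a name.

**Definition 2.1.** The intuitionistic theory $\mathsf{T}_0^i$ has the following further axioms, where $a$ and $b$ range over names.

- **Elementary generators.** The constants $\mathsf{nat},\mathsf{id},\mathsf{emp}$ name the natural numbers, the diagonal and the empty type. The terms $\mathsf{int}(a,b)$, $\mathsf{un}(a,b)$, $\mathsf{imp}(a,b)$ name the types defined by the conjunction, disjunction and implication of $x\in a$ and $x\in b$. The terms $\mathsf{dom}(a)$, $\mathsf{all}(a)$, $\mathsf{inv}(a,f)$ name the types defined by $\exists y\,(x,y)\in a$, $\forall y\,(x,y)\in a$ and $fx\in a$.
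- **Join.** If $fx$ is a name for all $x\in a$, then $\mathsf{j}(a,f)$ names $\{(x,y):x\in a\land y\in fx\}$.
- **Inductive generation.** Let $\mathrm{Closed}(a,b,\varphi)$ be $\forall x\in a\,[\forall y\in a\,((y,x)\in b\to\varphi(y))\to\varphi(x)]$. Then $\mathsf{i}(a,b)$ is a name, $\mathrm{Closed}(a,b,\mathsf{i}(a,b))$ holds, and $\mathrm{Closed}(a,b,\varphi)\to\forall x\in\mathsf{i}(a,b)\,\varphi(x)$ for every formula $\varphi$.

Omitting the superscript $i$ indicates classical logic.

As usual, the elementary generators yield uniform elementary comprehension. We freely identify a name $a$ with the formula $x\in a$.

Let $\mathcal C(\varphi,x)$ say that $x$ is obtained by an elementary generator or by join from names satisfying $\varphi$. For example, the clause for join is
$$\exists a,f\,[x=\mathsf{j}(a,f)\land\varphi(a)\land\forall y\in a\,\varphi(fy)].$$
We write $\Re\Re(u)$ if $u$ and all its members are names. Such a $u$ is a *universe*, written $\mathrm U(u)$, if $\forall x\,(\mathcal C(u,x)\to x\in u)$. Universes are closed under elementary comprehension.

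### 2.2. Admissible set theory

The classical theory $\mathsf{KP}$ has Extensionality, Pair, Union, Infinity, $\Delta_0$-Separation, $\Delta_0$-Collection, and $\in$-Induction for all formulas. Fix a finite conjunction $\theta_0$ of its axioms, other than $\in$-Induction, whose transitive models are provably the admissible sets containing $\omega$. Let $\mathrm{Ad}(z)$ be the $\Delta_0$-formula saying that $z$ is transitive and $\theta_0^z$ holds.

For a $\Delta_0$-formula $\varphi(x,y,\vec v)$, let $\mathrm{Rfl}_\varphi$ be
$$\forall\vec v\,[\forall x\exists y\,\varphi\to\exists z\,(\mathrm{Ad}(z)\land\vec v\in z\land\forall x\in z\,\exists y\in z\,\varphi)].$$

**Definition 2.2.** $\mathsf{KPi}$ is $\mathsf{KP}$ with the limit axiom $\forall x\exists z\,(\mathrm{Ad}(z)\land x\in z)$. The theory $\mathsf{KPMI}$ extends $\mathsf{KPi}$ by a constant $\mathsf m$ with the axioms $\mathrm{Ad}(\mathsf m)$ and $(\mathrm{Rfl}_\varphi)^{\mathsf m}$ for all $\Delta_0$-formulas $\varphi$.

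The ordinal $\mu$ of $\mathsf m$ is recursively Mahlo. Indeed, a $\Pi_2$-statement about $L_\mu$ is $\Pi_2$ over $\mathsf m$, so $L_\mu$ satisfies the same axioms as $\mathsf m$.

**Fact 2.3** (cf. [4]). In $\mathsf{KPi}$, a positive arithmetical operator with set parameters has a least fixed point, which is reached within any admissible set containing the parameters. This fixed point is a $\Sigma_1$-function of the parameters, and induction over it holds for all formulas.

### 2.3. Constructive set theory

Let $\mathsf{CZF}^-$ be the intuitionistic theory with Extensionality, Pair, Union, Infinity, $\Delta_0$-Separation, Strong Collection and $\in$-Induction [2]. The schema $\mathsf{RDC}$ says that if $\forall x\,(\varphi(x)\to\exists y\,(\varphi(y)\land\psi(x,y)))$, then every element of the class $\varphi$ starts an $\omega$-sequence in $\varphi$ whose consecutive terms satisfy $\psi$.

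An inhabited transitive set $A$ is *regular* if, for every $a\in A$ and every relation $R$ with $\forall x\in a\,\exists y\in A\,R(x,y)$, there is $b\in A$ such that
$$\forall x\in a\,\exists y\in b\,R(x,y)\quad\text{and}\quad\forall y\in b\,\exists x\in a\,R(x,y).$$
We say that $b$ *collects* $R$ over $a$. By Strong Collection, $R$ may be a class.

A regular set is *$\bigcup$-regular* if it contains $\omega$ and is closed under $\bigcup$. It is *$\cap$-regular* if it is also closed under binary intersection. A $\cap$-regular set $M$ is *Mahlo* if, for every $a\in M$ and every set $R$ with $\forall x\in M\,\exists y\in M\,R(x,y)$, there is a $\cap$-regular $B\in M$ with $a\in B$ and $\forall x\in B\,\exists y\in B\,R(x,y)$.

**Definition 2.4.** $\mathsf{CR}$ is $\mathsf{CZF}^-+\mathsf{RDC}$ with the axiom that every set belongs to a regular set. $\mathsf{CRM}$ is $\mathsf{CR}$ with the axiom that a Mahlo set exists.

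**Fact 2.5** (cf. [2]). Let $A$ be $\bigcup$-regular. If $a\in A$ and a class function $G$ maps $a$ into $A$, then $\{G(x):x\in a\}\in A$. Hence $A$ is closed under pairs, products, sets of finite sequences, transitive closures, and functions defined from these operations by $\in$-recursion. If $A$ is $\cap$-regular, then $\Delta_0$-Separation may be used as well.

**Lemma 2.6.** In $\mathsf{CR}$, every set belongs to a $\bigcup$-regular set.

*Proof.* Take a regular $B$ containing the given set and $\omega$. It is closed under pairs because $2\in B$. A *code* is a set of pairs $\langle i,x\rangle$ with $i\in 2$ and $x$ a code. Put
$$|c|=\{|x|:\langle0,x\rangle\in c\}\cup\bigcup\{|x|:\langle1,x\rangle\in c\},$$
and let $A$ consist of the sets $|c|$ for codes $c\in B$. Induction shows that $B\subseteq A$ and that $A$ is transitive.

Suppose $\forall u\in|c|\,\exists v\in A\,R(u,v)$. We find a code in $B$ for a collecting set, by induction on $c$. To $\langle0,x\rangle\in c$ relate the pairs $\langle0,x'\rangle$ with $R(|x|,|x'|)$. To $\langle1,x\rangle\in c$ relate the pairs $\langle1,x'\rangle$ such that $|x'|$ collects $R$ over $|x|$. Collecting these pairs in $B$ gives the required code.

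Closure under $\bigcup$ is proved in the same way. Relate $\langle0,x\rangle$ to $\langle1,x\rangle$, and $\langle1,x\rangle$ to the pairs $\langle1,x'\rangle$ with $|x'|=\bigcup|x|$. ∎

## 3. The extended predicative Mahlo universe

### 3.1. System $\mathsf{EPM}$

We add constants $\mathsf M,\mathsf{pre},\mathsf u$, and we use the abbreviations
$$\begin{aligned}
\Gamma(a,f,\varphi,x)&:\equiv \mathcal C(\varphi,x)\lor x=a\lor\exists y\,(\varphi(y)\land fy=x),\\
\mathrm{RPU}(a,f,\varphi,v)&:\equiv\forall x\in v\,(\Gamma(a,f,\varphi,x)\to\varphi(x)),\\
\mathrm{Indep}(a,f,u,v)&:\equiv\forall x\,(\mathcal C(u,x)\to x\in v)\land a\in v\land\forall y\in u\,(fy\in v).
\end{aligned}$$
The second formula says that $\varphi$ is a *pre-universe relative to* $v$: it contains whatever it generates, provided that the result lies in $v$. The third says that this proviso never excludes anything.

**Definition 3.1** (cf. [16]). $\mathsf{EPM}^i$ is $\mathsf{T}_0^i$, in the extended language, with the following axioms.

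- **(P.1)** $\Re\Re(v)\to\Re(\mathsf{pre}(a,f,v))\land\mathrm{RPU}(a,f,\mathsf{pre}(a,f,v),v)$.
- **(P.2)** $\Re\Re(v)\land\mathrm{RPU}(a,f,\varphi,v)\to\forall x\in\mathsf{pre}(a,f,v)\,\varphi(x)$, for every formula $\varphi$.
- **(M.1)** $\mathsf M$ is a universe closed under $\mathsf i$.
- **(M.2)** If $\mathrm{Indep}(a,f,\mathsf{pre}(a,f,\mathsf M),\mathsf M)$, then $\mathsf u(a,f)\in\mathsf M$, and $\mathsf u(a,f)$ has the same members as $\mathsf{pre}(a,f,\mathsf M)$.
- **(M.3)** If $v$ is a universe closed under $\mathsf i$ and $\forall a,f\,[\mathrm{Indep}(a,f,\mathsf{pre}(a,f,v),v)\to\mathsf u(a,f)\in v]$, then $\mathsf M\subseteq v$.

Our list of elementary generators is adapted to intuitionistic logic. The proofs work for any finite list of elementary generators that yields uniform elementary comprehension.

**Definition 3.2.** $\mathsf{T}_0^i(\mathsf M)^+$ is $\mathsf{T}_0^i$ with (M.1) and the following axiom: if $a\in\mathsf M$ and $f$ maps $\mathsf M$ into $\mathsf M$, then $\mathsf u(a,f)$ is a universe that belongs to $\mathsf M$, is included in $\mathsf M$, contains $a$, and is closed under $f$.

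**Lemma 3.3** ([16]). $\mathsf{T}_0^i(\mathsf M)^+$ is a subtheory of $\mathsf{EPM}^i$.

*Proof.* Let $a$ and $f$ be as in Definition 3.2, and put $p=\mathsf{pre}(a,f,\mathsf M)$. By (P.2), $p\subseteq\mathsf M$. Hence $\mathrm{Indep}(a,f,p,\mathsf M)$ holds, and by (P.1), $p$ is closed under $\Gamma$ without any proviso. Now apply (M.2). ∎

### 3.2. Realisability of constructive set theory

We adapt Aczel's interpretation of sets as trees [1]. Tupailo [20] gave such an adaptation for the external Mahlo principle.

Let $\mathsf v=\mathsf{imp}(\mathsf{emp},\mathsf{emp})$, which names the type of all objects. A *graph* is a pair $\alpha=(r,x)$ such that $r$ is a name and $x\in\mathsf i(\mathsf v,r)$. Let $\bar\alpha$ name $\{y:(y,x)\in r\}$. The *children* of $\alpha$ are the graphs $\alpha_y=(r,y)$ for $y\in\bar\alpha$. Inductive generation gives induction over children for all formulas. If $r$ belongs to a universe $u$, we call $\alpha$ a *$u$-graph*.

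Suppose that $a$ is a name and that $gk=(r_k,x_k)$ is a graph for each $k\in a$. Let $s$ name the relation consisting of the pairs
$$\big((1,(k,y)),(1,(k,z))\big)\quad\text{and}\quad\big((1,(k,x_k)),(0,0)\big),$$
where $k\in a$ and $(y,z)\in r_k$. Then $\sup(a,g)=(s,(0,0))$ is a graph, by induction over each $gk$. Its children are copies of the graphs $gk$. It is a $u$-graph if $a\in u$ and all $gk$ are $u$-graphs.

By the recursion theorem, define $\mathsf{eq}(\alpha,\beta)$ to name the type of pairs $(e_0,e_1)$ such that:

- for $y\in\bar\alpha$, $e_0y$ is a pair $(z,e)$ with $z\in\bar\beta$ and $e\in\mathsf{eq}(\alpha_y,\beta_z)$;
- for $z\in\bar\beta$, $e_1z$ is a pair $(y,e)$ with $y\in\bar\alpha$ and $e\in\mathsf{eq}(\alpha_y,\beta_z)$.

This uses one join and elementary comprehension. By induction on $\alpha$, it is a name, and it belongs to $u$ if $\alpha$ and $\beta$ are $u$-graphs.

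The realisers of $\alpha=\beta$ are the members of $\mathsf{eq}(\alpha,\beta)$, and $\alpha\in\beta$ is read as $\exists y\in\beta\,(\alpha=y)$. Connectives are realised by pairs, tagged objects and operations, as usual. A realiser of $\forall x\,\varphi$ sends each graph to a realiser of the corresponding instance. A realiser of $\exists x\,\varphi$ is a pair consisting of a graph and a realiser. Quantifiers bounded by $\alpha$ are treated in the same way, with indices $y\in\bar\alpha$ in place of graphs.

The realisers of a $\Delta_0$-formula form a type. Its name is given by a term in the parameters, and it lies in $u$ if the parameters are $u$-graphs.

**Lemma 3.4.** Every theorem of $\mathsf{CR}$ is realised in $\mathsf{T}_0^i$.

*Proof.* The recursion theorem gives realisers for reflexivity, symmetry and transitivity of equality, for $\in$-Induction, and for the equality of $gk$ with its copy in $\sup(a,g)$. They are verified by induction over children. Substitution of equals follows by induction on formulas. Extensionality and the laws of intuitionistic logic are then immediate.

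Pair and Union use suprema over $\{0,1\}$ and over a join. For Separation, take the supremum of $\alpha_y$ over the pairs $(y,e)$ such that $y\in\bar\alpha$ and $e$ realises $\varphi(\alpha_y)$. If $e$ realises $\forall x\in\alpha\,\exists y\,\varphi$, then $\sup(\bar\alpha,\lambda y.(ey)_0)$ witnesses Strong Collection.

The numeral $n$ is the graph $({<},n)$, and $\omega$ is the supremum of the numerals. Two numerals are realisably equal only if they are identical. For $\mathsf{RDC}$, iterate the realiser of the premise, keeping at each step a graph together with a realiser of $\varphi$. The supremum over $\mathsf{nat}$ of the resulting ordered pairs is the required function.

It remains to find a regular set containing a given $\alpha=(r,x)$. There is a type $W$ that is the least class containing $(y,h)$ whenever $hz\in W$ for all $(z,y)\in r$. To obtain it, put $hz\prec(y,h)$ for $(z,y)\in r$. Take the type of those objects all of whose finite $\prec$-descending paths consist of pairs $(y,h)$ with $h$ defined on the $r$-predecessors of $y$. Then $W$ is its accessible part.

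Let $s$ be the relation in which the predecessors of $(z',(y,h))$ are the pairs $(z,hz)$ with $(z,y)\in r$. For $w=(y,h)\in W$, the graph $[w]=(s,(0,w))$ has children equal to the $[hz]$, and each child records its index $z$. Put $B=\sup(W,\lambda w.[w])$, which is transitive.

Define $ky=(y,\lambda z.kz)$ by the recursion theorem. By induction, $kx\in W$ and $[kx]$ is realisably equal to $\alpha$. Finally, a realiser of $\forall a\in[(y,h)]\,\exists b\in B\,R(a,b)$ gives an operation $h'$ that sends each index $z$ to a witness in $W$. Then $[(y,h')]$ collects $R$. ∎

**Lemma 3.5.** The existence of a Mahlo set is realised in $\mathsf{T}_0^i(\mathsf M)^+$.

*Proof.* For a universe $u$, the $u$-graphs form the type $\mathsf j(u,\lambda r.\mathsf i(\mathsf v,r))$. Let $V(u)$ be their supremum. The constructions above for Pair, Union, Separation, Collection and $\omega$ preserve $u$-graphs. Thus $V(u)$ is realisably $\cap$-regular, uniformly in $u$. If $u\in\mathsf M$ and $u\subseteq\mathsf M$, then $V(u)$ is an $\mathsf M$-graph by (M.1).

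A realiser of $\forall x\in V(\mathsf M)\,\exists y\in V(\mathsf M)\,R(x,y)$ gives an operation $g$ on $\mathsf M$-graphs, together with realisers of $R(\alpha,g\alpha)$. Let $fr$ be the first component of
$$\sup(\mathsf i(\mathsf v,r),\ \lambda x.g(r,x)).$$
Then $f$ maps $\mathsf M$ into $\mathsf M$. Given an $\mathsf M$-graph $(r_0,x_0)$, put $u=\mathsf u(r_0,f)$. If $(r,x)$ is a $u$-graph, then $fr\in u$, so the copy of $g(r,x)$ in this supremum is a $u$-graph. Hence $V(u)$ is the required set. ∎

**Theorem 3.6.** Every $\Pi^0_2$-theorem of $\mathsf{CRM}$ is provable in $\mathsf{T}_0^i(\mathsf M)^+$, and every $\Pi^0_2$-theorem of $\mathsf{CR}$ is provable in $\mathsf{T}_0^i$.

*Proof.* A primitive recursive function is represented by the supremum of its argument–value pairs, since this supremum realises the defining equations. Hence a primitive recursive equation between numerals is realised only if it is true. A realiser of a $\Pi^0_2$-sentence therefore computes witnesses for it. Apply Lemmas 3.4 and 3.5. ∎

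## 4. Truth-as-provability interpretation of $\mathsf{KPMI}$

Throughout this section, we reason constructively in $\mathsf{CR}$.

### 4.1. Frames and set terms

We read an arbitrary set $x$ as the infinitary formula "every member of $x$ is false". Thus $\emptyset$ is truth, $\{x\}$ is the negation of $x$, and $x\cup y$ is the conjunction of $x$ and $y$.

**Definition 4.1.** A *frame* is a preordered set of conditions with a downward closed subset $\bot$. Forcing is defined by $\in$-recursion:
$$p\Vdash x\iff\forall y\in x\ \forall q\le p\ (q\Vdash y\to q\in\bot).\tag{1}$$
The frame *refutes* $x$ if every condition forcing $x$ belongs to $\bot$.

Forcing is downward persistent, and conditions in $\bot$ force everything. A condition forces $x$ iff it forces $\{y\}$ for every $y\in x$.

Moreover, $p\Vdash\{\{x\}\}$ iff $p\Vdash x$. For the nontrivial direction, suppose that $q\le p$ forces some $y\in x$. Then $q\Vdash\{x\}$, so $q\in\bot$. Consequently, forcing obeys classical logic.

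A *term* is a set of pairs $\langle g,\sigma\rangle$, where $g$ is any set and $\sigma$ is a term. These are the usual Boolean-valued names, with $g$ as the condition for membership. We take $\neg$, $\land$ and the bounded and unbounded universal quantifiers as primitive. Each $\Delta_0$-sentence with terms as parameters is translated into a set:
$$[\![\neg\varphi]\!]=\{[\![\varphi]\!]\},\qquad[\![\varphi\land\psi]\!]=[\![\varphi]\!]\cup[\![\psi]\!],$$
$$[\![\forall x\in\tau\,\varphi(x)]\!]=\big\{g\cup\{[\![\varphi(\sigma)]\!]\}:\langle g,\sigma\rangle\in\tau\big\}.$$
Here $\sigma=\tau$ is translated recursively as $\forall x\in\sigma\,\exists y\in\tau\,(x=y)\land\forall y\in\tau\,\exists x\in\sigma\,(x=y)$, and $\sigma\in\tau$ as $\exists y\in\tau\,(\sigma=y)$.

Let $A$ be $\bigcup$-regular or the class $V$, and let $N_A$ be the class of terms in $A$. By Fact 2.5, $[\![\varphi]\!]\in A$ if the parameters lie in $N_A$. We define forcing *over $A$* for arbitrary sentences, starting from the translations of atomic sentences:

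- $p\Vdash\varphi\land\psi$ iff $p$ forces both conjuncts;
- $p\Vdash\neg\varphi$ iff every $q\le p$ forcing $\varphi$ lies in $\bot$;
- $p\Vdash\forall x\in\tau\,\varphi(x)$ iff $q\Vdash\varphi(\sigma)$ whenever $\langle g,\sigma\rangle\in\tau$, $q\le p$ and $q\Vdash g$;
- $p\Vdash\forall x\,\varphi(x)$ iff $p\Vdash\varphi(\sigma)$ for all $\sigma\in N_A$.

For a $\Delta_0$-sentence $\varphi$, this agrees with forcing $[\![\varphi]\!]$. If $A$ is a set, put $\dot A=\{\langle\emptyset,\sigma\rangle:\sigma\in N_A\}$. Then forcing $\varphi$ over $A$ is the same as forcing $[\![\varphi^{\dot A}]\!]$.

We also allow a class of conditions, provided that a definable relation satisfying (1) is given. Forcing of sentences is then defined separately for each formula. Finally, put $\check x=\{\langle\emptyset,\check y\rangle:y\in x\}$, and let $H$ be the set of hereditarily finite sets.

**Lemma 4.2.** In every frame, the following hold.

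1. For $\vec w\in H$ and a $\Delta_0$-formula $\delta$, the statement $\delta(\vec w)$ is decidable. If it is true, all conditions force $\delta(\check{\vec w})$. If it is false, they force its negation.
2. Forcing over $A$ is sound for classical logic with equality, and all conditions force every axiom of $\mathsf{KP}$ except possibly Collection. If $A$ is a set, they also force that $\dot A$ is transitive and contains each $\sigma\in N_A$.

*Proof.* Item 1 follows by induction, first on sets for atomic formulas and then on $\delta$. All quantifiers involved range over finite sets.

For item 2, the usual proofs for Boolean-valued models [5] apply, since they use only the Boolean laws and induction on terms. Infinity is witnessed by $\check\omega$, and Pair by $\{\langle\emptyset,\sigma\rangle,\langle\emptyset,\tau\rangle\}$. Union and Separation are witnessed by
$$\{\langle g\cup h,\rho\rangle:\langle g,\sigma\rangle\in\tau,\ \langle h,\rho\rangle\in\sigma\},\qquad\{\langle g\cup[\![\varphi(\sigma)]\!],\sigma\rangle:\langle g,\sigma\rangle\in\tau\}.$$
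These terms belong to $A$ by Fact 2.5. The schema of $\in$-Induction follows by induction on terms. ∎

### 4.2. Theories and their limits

A *fragment* is a transitive set that contains $\emptyset$ and is closed under binary unions. Every set is contained in a fragment, obtained by taking finite unions of members of a transitive closure.

**Definition 4.3.** A *theory* is a pair $P=\langle F_P,I_P\rangle$, where $F_P$ is a fragment and $I_P\subseteq F_P$, such that for all $g,x\in F_P$:

- **(T1)** if $x\in I_P$ and $x\subseteq g$, then $g\in I_P$;
- **(T2)** if $y\in x$, then $x\cup y\in I_P$;
- **(T3)** if $g\cup x\in I_P$, and $g\cup y\in I_P$ for all $y\in x$, then $g\in I_P$.

We write $P\sqsubseteq Q$, and say that $Q$ *extends* $P$, if $F_P\subseteq F_Q$ and $I_Q\cap F_P=I_P$. A theory $Q$ *refutes* a class $D$ if $d\subseteq D$ for some $d\in I_Q$. It *proves* a $\Delta_0$-sentence $\varphi$ if it refutes $\{[\![\varphi]\!]\}$.

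Informally, $I_P$ is the set of inconsistent formulas, and (T3) is the cut rule. Extensions are conservative by definition, so derivability on $F_P$ is never revised.

The members of a fragment $F$ that a given frame refutes form a theory, *the theory of the frame on $F$*. To check (T3), note that the second premise makes every condition forcing $g$ force $x$ as well. If the frame and $F$ belong to a $\cap$-regular set, so does this theory, by Fact 2.5.

The next lemma combines many extensions of a theory without assuming that any two of them are compatible.

**Lemma 4.4 (Limits).** Let $X$ be a set of extensions of $P$ with $P\in X$, and let $F\supseteq F_P$ be a fragment. There is $P^*\sqsupseteq P$ with fragment $F$ that refutes each $x\in F$ satisfying
$$\forall Q\in X\ \exists Q'\in X\ (Q\sqsubseteq Q'\land Q'\text{ refutes }x).\tag{2}$$
If $X$ and $F$ belong to a $\cap$-regular set, so does $P^*$.

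*Proof.* Take as conditions the pairs $(Q,g)$ with $Q\in X$ and $g\in F_Q$. Put $(Q',g')\le(Q,g)$ if $Q\sqsubseteq Q'$ and $g\subseteq g'$. Let $(Q,g)\in\bot$ mean $g\in I_Q$. As in semantic proofs of cut elimination (cf. [17]), we show by induction on $x$ that, whenever $x\in F_Q$,
$$(Q,g)\Vdash x\iff\forall y\in x\ (g\cup y\in I_Q).\tag{3}$$

Assume the left side, and let $y\in x$. By (T1), (T2) and the induction hypothesis, $(Q,g\cup y)\Vdash y$. Hence $g\cup y\in I_Q$.

Conversely, assume the right side, and let $(Q',g')\le(Q,g)$ force $y\in x$. Then $g'\cup z\in I_{Q'}$ for all $z\in y$, by the induction hypothesis. Also $g'\cup y\in I_{Q'}$, so (T3) gives $g'\in I_{Q'}$. This proves (3).

Let $P^*$ be the theory of this frame on $F$. Suppose that (2) holds and $(Q,g)\Vdash x$. Take $Q'\sqsupseteq Q$ in $X$ and $e\subseteq x$ with $e\in I_{Q'}$. Since $(Q',g)\Vdash e$, (3) and (T3) give $g\in I_{Q'}$. By conservativity, $g\in I_Q$. Thus the frame refutes $x$.

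In particular, $I_P\subseteq I_{P^*}$. Conversely, let $x\in F_P\cap I_{P^*}$. Since $(P,x)\Vdash x$ by (3), we have $x\in I_P$. ∎

Taking $X=\{P\}$, we can extend any theory to any larger fragment.

### 4.3. Closing off a family of theories

**Definition 4.5.** A *system* $\mathcal S$ over $A$ with base $P$ is of one of two kinds.

- **(I)** $A$ is $\cap$-regular or $V$, $P\in A$, and $\mathcal S$ consists of all extensions of $P$ in $A$.
- **(II)** $A$ is $\bigcup$-regular, $F_P\subseteq A$, and $\mathcal S=\{P^*\}$ for some $P^*\sqsupseteq P$ with fragment $A$.

In this subsection, theories range over $\mathcal S$. A property holds *densely above $Q$* if every extension of $Q$ has an extension with that property. For a class $D\subseteq A$, let $\mathrm{Ref}(Q,D)$ say that $D$ is refuted densely above $Q$.

This relation is monotone in both arguments. If $\mathrm{Ref}(Q',D)$ holds densely above $Q$, then $\mathrm{Ref}(Q,D)$ holds. Moreover, every $x\in A$ densely belongs to the fragment, by Lemma 4.4.

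The following lemma takes the place of collapsing in ordinal analysis. It bounds a family of dense refutations inside a single theory.

**Lemma 4.6 (Bounding).** Let $a\in A$, let $D,N\subseteq A$ be classes, and let $h:a\times N\to A$ be a class function. For $c\subseteq N$, put $h[i,c]=\bigcup_{\sigma\in c}h(i,\sigma)$.

1. If $e\in A$ and $e\subseteq D\cup h[i,N]$, then $e\subseteq d\cup h[i,c]$ for some $d,c\in A$ with $d\subseteq D$ and $c\subseteq N$.
2. Suppose $\mathrm{Ref}(Q,D\cup h[i,N])$ for all $i\in a$. Then, densely above $Q$, there are $d,c\in A$ with $d\subseteq D$ and $c\subseteq N$ such that the theory refutes $d\cup h[i,c]$ for every $i\in a$.

*Proof.* For item 1, relate $z\in e$ to $\langle\{z\},\emptyset\rangle$ if $z\in D$. Relate it to $\langle\emptyset,\{\sigma\}\rangle$ if $\sigma\in N$ and $z\in h(i,\sigma)$. Collect these pairs in $A$, and take the unions of their coordinates.

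For item 2, first consider kind (II). By item 1, each $i\in a$ has a pair $\langle d,c\rangle$ that works for $i$. Collect such pairs and take unions again.

For kind (I), fix $Q_1\sqsupseteq Q$. A *certificate* is a triple $\langle Q',d,c\rangle\in A$ with $Q_1\sqsubseteq Q'$, $d\subseteq D$ and $c\subseteq N$. It *serves* $(Q'',i)$ if $Q''\sqsubseteq Q'$ and $Q'$ refutes $d\cup h[i,c]$. By the hypothesis and item 1, every pair $(Q'',i)$ with $Q''\sqsupseteq Q_1$ and $i\in a$ is served by a certificate.

By collection, each set $Y\in A$ of certificates is therefore included in a set $Y'\in A$ of certificates serving all $(Q'',i)$ such that $Q''$ occurs in $Y$ and $i\in a$. Starting from $\{\langle Q_1,\emptyset,\emptyset\rangle\}$, iterate this step by $\mathsf{RDC}$. The union of the resulting sequence belongs to $A$.

Let $X$ be the set of its first coordinates, and let $d$ and $c$ be the unions of its second and third coordinates. Each $d\cup h[i,c]$ satisfies (2). Apply Lemma 4.4 to $X$ and $Q_1$, with a fragment in $A$ containing all these sets. ∎

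**Lemma 4.7 (Cut).** Let $D,E\subseteq A$ be classes. If $\mathrm{Ref}(Q,D\cup E)$, and $\mathrm{Ref}(Q,D\cup z)$ for every $z\in E$, then $\mathrm{Ref}(Q,D)$.

*Proof.* Take any extension of $Q$. By Lemma 4.6(1), it has an extension refuting $d\cup e$, where $d,e\in A$, $d\subseteq D$ and $e\subseteq E$. Apply Lemma 4.6(2) with $a=e$, $N=\{\emptyset\}$ and $h(z,\emptyset)=z$. This gives a further extension and $d'\subseteq D$ in $A$ such that every $d'\cup z$ with $z\in e$ is refuted. Extend once more, so that the fragment contains $d$, $d'$ and $e$. By (T1) and (T3), the resulting theory refutes $d\cup d'$. ∎

We now turn $\mathcal S$ into a frame. Fix a finite set $\Phi$ of $\Delta_0$-formulas that includes the matrices of the Collection axioms in $\theta_0$. For a $\Delta_0$-formula $\psi(y)$ with parameters in $N_A$, put
$$E_\psi=\{[\![\psi(\rho)]\!]:\rho\in N_A\}.$$
Call $\psi$ a *$\Phi$-instance* if it is obtained by substituting terms into a member of $\Phi$. A *hypothesis* is a class $g\cup E_{\psi_1}\cup\dots\cup E_{\psi_k}$, where $g\in A$ and the $\psi_j$ are $\Phi$-instances. Each hypothesis is coded by a set. Informally, it asserts $g$ and denies the sentences $\exists y\,\psi_j$.

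**Definition 4.8.** The *frame of $\mathcal S$* has as conditions the pairs $(Q,D)$, where $Q\in\mathcal S$ and $D$ is a hypothesis. We put $(Q',D')\le(Q,D)$ if $Q\sqsubseteq Q'$ and $D\subseteq D'$. We let $(Q,D)\in\bot$ mean $\mathrm{Ref}(Q,D)$.

If $A$ is a set, so is this frame. For kind (I), it belongs to every $\cap$-regular set containing $A$, by Fact 2.5.

**Lemma 4.9 (Truth as provability).**

1. For $x\in A$, we have $(Q,D)\Vdash x$ iff $\mathrm{Ref}(Q,D\cup y)$ for all $y\in x$. When $A=V$, this equivalence defines a relation satisfying (1).
2. Let $E\subseteq A$ be a class. If $(Q,D)\Vdash\{z\}$ for all $z\in E$, and $\mathrm{Ref}(Q,D\cup E)$, then $(Q,D)\in\bot$.
3. If $\mathrm{Ref}(Q,D\cup E_\psi)$, then $(Q,D)\Vdash\exists y\,\psi$. The converse holds for $\Phi$-instances.
4. For $x\in F_P$, the frame refutes $x$ iff $x\in I_P$.

*Proof.* For item 1, write $(Q,D)\vdash x$ for the right-hand side. It suffices to show that $\vdash$ satisfies (1) on $A$, since (1) determines forcing by $\in$-induction.

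Suppose $(Q,D)\vdash x$, and let $(Q',D')\le(Q,D)$ satisfy $(Q',D')\vdash y$ for some $y\in x$. Then $\mathrm{Ref}(Q',D'\cup y)$ holds, as does $\mathrm{Ref}(Q',D'\cup z)$ for all $z\in y$. By Lemma 4.7, $(Q',D')\in\bot$. Conversely, (T2) gives $(Q,D\cup y)\vdash y$. So the right-hand side of (1) implies $\mathrm{Ref}(Q,D\cup y)$ for each $y\in x$.

Item 2 follows from item 1 and Lemma 4.7. Note also that $(Q,D)\Vdash\{z\}$ for every $z\in D$, by (T2).

For item 3, a condition forces $\forall y\,\neg\psi$ iff it forces $\{z\}$ for all $z\in E_\psi$. Thus the first claim follows from item 2. For the converse, $(Q,D\cup E_\psi)$ is a condition that forces $\forall y\,\neg\psi$.

For item 4, if $x\in I_P$, apply item 2 with $E=x$. Conversely, suppose that the frame refutes $x$, and take $Q\in\mathcal S$. Since $(Q,x)\Vdash x$, some extension of $P$ refutes $x$. Hence $x\in I_P$. ∎

By item 1, $(Q,D)$ forces every $\Delta_0$-sentence with parameters in $N_A$ that $Q$ proves. By item 4, if $A$ is a set, the theory of the frame on any fragment including $F_P$ extends $P$.

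### 4.4. Admissible and Mahlo sets

**Lemma 4.10.** The frame of any system forces Collection for every $\varphi\in\Phi$.

*Proof.* Suppose $(Q,D)\Vdash\forall x\in\tau\,\exists y\,\varphi(x,y)$. For $i=\langle g,\sigma\rangle\in\tau$ and $\rho\in N_A$, put
$$h(i,\rho)=g\cup\{[\![\varphi(\sigma,\rho)]\!]\}.$$
The condition $(Q,D\cup g)$ forces $g$, and hence $\exists y\,\varphi(\sigma,y)$. By Lemma 4.9(3), $\mathrm{Ref}(Q,D\cup h[i,N_A])$ holds for all $i\in\tau$.

By Lemma 4.6, densely above $Q$ we find $Q'$ and $c\subseteq N_A$, with $c\in A$, such that $Q'$ refutes every $D\cup h[i,c]$. Put $\nu=\{\langle\emptyset,\rho\rangle:\rho\in c\}$, and let $\chi(z)$ be $\forall x\in\tau\,\exists y\in z\,\varphi(x,y)$.

Let $i=\langle g,\sigma\rangle\in\tau$. If a condition below $(Q',D)$ forces $g$ and $\forall y\in\nu\,\neg\varphi(\sigma,y)$, then it forces $\{z\}$ for all $z\in h[i,c]$. By Lemma 4.9(2), it lies in $\bot$. Hence $(Q',D)\Vdash\chi(\nu)$.

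It follows that $(Q',D\cup\{[\![\chi(\nu)]\!]\})\in\bot$, so $\mathrm{Ref}(Q',D\cup E_\chi)$. Since this holds densely, we have $\mathrm{Ref}(Q,D\cup E_\chi)$. By Lemma 4.9(3), $(Q,D)\Vdash\exists z\,\chi(z)$. ∎

**Lemma 4.11.** If $A$ is a set, the frame of a system over $A$ forces $[\![\mathrm{Ad}(\dot A)]\!]$. Moreover, for every theory $P$ and term $\tau$, there are a term $\nu$ and an extension of $P$ that proves $\mathrm{Ad}(\nu)\land\tau\in\nu$.

*Proof.* The first claim follows from Lemmas 4.2 and 4.10. For the second, Lemma 2.6 gives a $\bigcup$-regular $A$ containing $\tau$ and $F_P$. By Lemma 4.4, there is a system of kind (II) over $A$ with base $P$. Put $\nu=\dot A$, and take the theory of its frame on a fragment that includes $F_P$ and contains $\{[\![\mathrm{Ad}(\nu)\land\tau\in\nu]\!]\}$. ∎

**Lemma 4.12.** Let $M$ be a Mahlo set. The frame of a system of kind (I) over $M$ forces $\mathrm{Rfl}_\varphi$ for every $\varphi\in\Phi$.

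*Proof.* Suppose $(Q,D)\Vdash\forall x\exists y\,\varphi(x,y,\vec\tau)$. We suppress $\vec\tau$ in $\varphi$, and we let $\chi(z)$ be
$$\mathrm{Ad}(z)\land\vec\tau\in z\land\forall x\in z\,\exists y\in z\,\varphi(x,y).$$
Fix $Q_1\sqsupseteq Q$ in $M$. By Lemma 4.9(3), it suffices to find an extension of $Q_1$ in $M$ that refutes $D\cup E_\chi$.

A *request* is a pair $\langle\sigma,Q'\rangle\in M$, where $\sigma$ is a term and $Q'\sqsupseteq Q_1$. An *answer* to it is a triple $\langle Q'',d,c\rangle\in M$ such that $Q''\sqsupseteq Q'$, $d\subseteq D$, $c\subseteq N_M$, and $Q''$ refutes
$$d\cup\{[\![\varphi(\sigma,\rho)]\!]:\rho\in c\}.$$
By Lemmas 4.9(3) and 4.6(1), every request has an answer.

For each $x\in M$, the requests in $x$ form a member of $M$, by Fact 2.5. So some $y\in M$ contains an answer to each of them. Apply the Mahlo property to this relation between $x$ and $y$. We obtain a $\cap$-regular $B\in M$ containing $Q_1$ and $\vec\tau$ such that every request in $B$ has an answer in $B$.

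The requests in $B$ form a member of $M$. Collect in $M$ answers from $B$ to all of them, and let $d^*$ be the union of their second coordinates. Then $d^*\in M$ and $d^*\subseteq D\cap B$.

Now consider the system of kind (I) over $B$ with base $Q_1$. For $\sigma\in N_B$, put
$$E(\sigma)=d^*\cup\{[\![\varphi(\sigma,\rho)]\!]:\rho\in N_B\}.$$
By the choice of $B$ and $d^*$, we have $\mathrm{Ref}(Q_1,E(\sigma))$ in this system. A condition of its frame that forces $d^*$ and $\forall y\,\neg\varphi(\sigma,y)$ therefore lies in $\bot$, by Lemma 4.9(2). Hence every condition forcing $d^*$ forces $\forall x\exists y\,\varphi$ over $B$. By Lemmas 4.2 and 4.11, it also forces $[\![\chi(\dot B)]\!]$.

Thus the frame over $B$ refutes $d^*\cup\{[\![\chi(\dot B)]\!]\}$. Take its theory on a fragment in $M$ that contains this set and includes $F_{Q_1}$. This theory belongs to $M$ and extends $Q_1$. Since $d^*\subseteq D$ and $\dot B\in N_M$, it refutes $D\cup E_\chi$. ∎

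### 4.5. Lower bound of $\mathsf{EPM}$

**Theorem 4.13.** Every $\Pi^0_2$-theorem of $\mathsf{KPMI}$ is provable in $\mathsf{CRM}$, and every $\Pi^0_2$-theorem of $\mathsf{KPi}$ is provable in $\mathsf{CR}$.

*Proof.* Fix a proof in $\mathsf{KPMI}$ of $\forall n\in\omega\,S(n)$, where $S$ is $\Sigma^0_1$. Let $\Phi$ include the matrices of the Collection and reflection axioms in this proof. Choose a $\Delta_0$-formula $\delta(w,n)$ saying that $w$ is a successful computation of a witness for $S(n)$. Both $\mathsf{KP}$ and $\mathsf{CZF}^-$ prove that $S(n)$ is equivalent to $\exists w\in H\,\delta(w,n)$.

Work in $\mathsf{CRM}$, with a Mahlo set $M$ and $n\in\omega$. Put
$$x=[\![\forall w\in\check H\,\neg\delta(w,\check n)]\!].$$
Following Friedman [11], consider the frame with one condition $*$, where $*\in\bot$ iff $S(n)$. For each $w\in H$, either $\delta(w,n)$ fails or $*\in\bot$. By Lemma 4.2(1), $*\Vdash x$. Let $P_0\in M$ be the theory of this frame on a fragment containing $x$. Then $x\in I_{P_0}$ implies $S(n)$.

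Next, take the system of kind (I) over $M$ with base $P_0$. By Lemmas 4.11 and 4.12, the theory of its frame on a suitable fragment is an extension $P_1$ of $P_0$ that proves $\mathrm{Ad}(\dot M)$ and $(\mathrm{Rfl}_\varphi)^{\dot M}$ for the reflection axioms in the given proof.

Finally, take the system of kind (I) over $V$ with base $P_1$, and interpret $\mathsf m$ by $\dot M$. Its frame forces every axiom in the given proof:

- the axioms of $\mathsf{KP}$, by Lemmas 4.2 and 4.10;
- the limit axiom, by Lemmas 4.11 and 4.9(3);
- the axioms for $\mathsf m$, because $P_1$ proves them.

By Lemma 4.2(1), the frame also forces that $\check n$ is a finite ordinal, and that $\check H$ contains $\emptyset$ and is closed under $u,v\mapsto u\cup\{v\}$. Provably in $\mathsf{KP}$, such a set includes all hereditarily finite sets. We may assume that $\Phi$ covers the finitely many Collection axioms needed for this fact and for the equivalence above.

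Hence the frame forces $\exists w\in\check H\,\delta(w,\check n)$, so it refutes $x$. By Lemma 4.9(4), $x\in I_{P_1}$. Thus $x\in I_{P_0}$, and $S(n)$ follows.

For $\mathsf{KPi}$, omit $M$ and put $P_1=P_0$. ∎

Combining Lemma 3.3 with Theorems 3.6 and 4.13, we obtain the lower bound.

**Theorem 4.14.** Every $\Pi^0_2$-theorem of $\mathsf{KPMI}$ is provable in $\mathsf{T}_0^i(\mathsf M)^+$, and hence in $\mathsf{EPM}^i$.

**Remark 4.15.** The same two theorems reduce $\mathsf{KPi}$, and hence $\Delta^1_2\text{-}\mathsf{CA}+\mathsf{BI}$, to $\mathsf{T}_0^i$. This equivalence is known from [13, 14]. What is new in this case is that the reduction uses neither a system of ordinal notations nor a well-ordering proof.

## 5. Upper bound of $\mathsf{EPM}$

We construct in $\mathsf{KPMI}$ the kind of model anticipated in [16]. It is built by non-monotone stages, as in [15] and [12, Section 4].

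### 5.1. The model

Interpret application by partial recursive application on $\omega$. Choose the generators, including $\mathsf{pre}$ and $\mathsf u$, to be total and injective with pairwise disjoint ranges. Choose distinct values outside these ranges for the constant names.

Let $E$ be a set function assigning subsets of $\omega$ to some natural numbers, and read $z\in y$ as $z\in E(y)$. For $X\subseteq\mathrm{dom}(E)$, put $\Gamma_{a,f}(X)=\{x:\Gamma(a,f,X,x)\}$. For $N\subseteq\mathrm{dom}(E)$, let $P(a,f,N)$ be the least fixed point of
$$X\mapsto\Gamma_{a,f}(X)\cap N.$$
It exists by Fact 2.3, and it is monotone in $N$ and $E$.

We say that $(a,f)$ is *independent in $N$* if $f$ is defined on $P(a,f,N)$ and $\Gamma_{a,f}(P(a,f,N))\subseteq N$. In this case $P(a,f,N)$ is closed under $\Gamma_{a,f}$, so:

> $(\dagger)$ If $(a,f)$ is independent in $N$ and $N\subseteq N'$, then $P(a,f,N')=P(a,f,N)$, and $(a,f)$ is independent in $N'$. This remains true when $E$ is extended.

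Let $\mu$ be the ordinal of $\mathsf m$. We define increasing functions $E_\alpha$ by $\Sigma$-recursion. Write $E_{<\alpha}=\bigcup_{\beta<\alpha}E_\beta$ and $N_\alpha=\mathrm{dom}(E_{<\alpha})$. The function $E_\alpha$ extends $E_{<\alpha}$ by the following names, unless they already belong to $N_\alpha$.

1. Each $x$ with $\mathcal C(N_\alpha,x)$, with the extension prescribed by its generator.
2. Each $\mathsf i(a,b)$ with $a,b\in N_\alpha$, with the corresponding accessible part as its extension.
3. If $\alpha<\mu$, each $\mathsf u(a,f)$ such that $(a,f)$ is independent in $N_\alpha$, with extension $P(a,f,N_\alpha)$.
4. If $\alpha=\mu$, the name $\mathsf M$, with extension $N_\mu$.
5. If $\alpha>\mu$, each $\mathsf{pre}(a,f,v)$ such that $v\in N_\alpha$ and $E_{<\alpha}(v)\subseteq N_\alpha$, with extension $P(a,f,E_{<\alpha}(v))$.

Let $E$ be the union of all $E_\alpha$. We interpret $\Re$ by its domain, and $x\in y$ by $x\in E(y)$. The latter is false if $y$ is not a name. Below $\mu$, the recursion does not mention $\mu$. By Fact 2.3, it is $\Sigma_1$ and absolute for each $L_\kappa$ with $\kappa\le\mu$ that is admissible and satisfies the limit axiom.

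### 5.2. Verification of the axioms

The essential point is that independence in $\mathsf M$ is already witnessed at an earlier stage.

**Lemma 5.1.** If $(a,f)$ is independent in $N_\mu$, then it is independent in $N_\kappa$ for some $\kappa<\mu$.

*Proof.* Write $P_\alpha=P(a,f,N_\alpha)$ and $\Gamma=\Gamma_{a,f}$. For $\alpha<\mu$, the set $\Gamma(P_\alpha)$ belongs to $L_\mu$, and it is included in $N_\mu$ by independence. By admissibility, it is included in $N_\beta$ for some $\beta$ with $\alpha\le\beta<\mu$. Hence
$$L_\mu\models\forall\alpha\,\exists\beta\ \Gamma(P_\alpha)\subseteq P_\beta.$$
Reflect this $\Pi_2$-statement, together with the limit axiom, to an admissible $L_\kappa$ with $\kappa<\mu$. Put $P'=\bigcup_{\alpha<\kappa}P_\alpha$.

We claim that $P'$ is closed under $\Gamma$. For the clauses with finitely many premises, this is immediate. For join, suppose that $y\in P'$ and that $gz\in P'$ for all $z\in E(y)$. Since $E(y)\in L_\kappa$, admissibility places all these premises in one $P_\alpha$ with $\alpha<\kappa$. This proves the claim.

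It follows that $P_\mu\subseteq P'\subseteq P_\kappa\subseteq P_\mu$. Thus $\Gamma(P_\kappa)\subseteq P_\kappa\subseteq N_\kappa$, and $f$ is defined on $P_\kappa$. ∎

**Theorem 5.2.** $\mathsf{KPMI}$ proves the interpretation of every theorem of $\mathsf{EPM}$. In particular, it proves every arithmetical theorem of $\mathsf{EPM}$.

*Proof.* The applicative axioms and the axioms for the elementary generators are immediate. Every set of names is included in some $N_\alpha$, by $\Sigma$-Collection. Together with clauses 1 and 5, this gives Join and (P.1). Inductive generation and (P.2) follow from Fact 2.3.

For (M.1), the set $N_\mu$ is closed under the elementary generators and $\mathsf i$ because $\mu$ is a limit. It is closed under join because $\mu$ is admissible.

The premise of (M.2) says that $(a,f)$ is independent in $N_\mu$. By Lemma 5.1 and clause 3, $\mathsf u(a,f)\in N_\mu$. By $(\dagger)$, its extension is $P(a,f,N_\mu)$.

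For (M.3), let $v$ satisfy its premise. We show $\mathrm{dom}(E_\alpha)\subseteq E(v)$ by induction on $\alpha<\mu$. The induction hypothesis gives $N_\alpha\subseteq E(v)$. Names added by clauses 1 and 2 belong to $E(v)$, since $v$ is a universe closed under $\mathsf i$. If $\mathsf u(a,f)$ is added by clause 3, then $(a,f)$ is independent in $N_\alpha$, and hence in $E(v)$ by $(\dagger)$. The premise on $v$ then gives $\mathsf u(a,f)\in E(v)$. ∎

## 6. Conclusion

Theorems 3.6, 4.13 and 5.2, together with Lemma 3.3, give the following result.

**Conclusion 6.1.** The following theories prove the same $\Pi^0_2$-sentences as $\mathsf{KPMI}$:

- $\mathsf{EPM}$ and $\mathsf{EPM}^i$;
- $\mathsf{T}_0(\mathsf M)^+$ and $\mathsf{T}_0^i(\mathsf M)^+$;
- $\mathsf{CRM}$.

Thus Kahle and Setzer's expectation is correct for both logics. In particular, generating the Mahlo universe from below, with its induction principles, adds no strength to the axiomatic formulation.

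Two questions remain. First, Kahle and Setzer also ask about a metapredicative version of $\mathsf{EPM}$, without inductive generation and the induction principles. Our lower bound does not apply to it, since Section 3.2 relies on inductive generation. Second, Theorem 4.13 concerns only $\Pi^0_2$-sentences. It would be interesting to know whether a different initial theory $P_0$ also transfers statements of well-foundedness.
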